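\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\HH}{\mathcal{H}}

\begin{document}

\title[Sharp sectors for generalized Hurwitz matrices]
{Sharp sectors for the total nonnegativity of finite and infinite generalized Hurwitz matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adm, Garloff, and Tyaglov found sharp sector conditions on the zeros of a real polynomial, one necessary and one sufficient, for its finite Hurwitz matrix to be totally nonnegative. They asked for a sufficient condition, independent of the degree, for the generalized Hurwitz matrix $(a_{Mj-i})$. We extend both of their theorems, with sharp constants, to every step $M$ and every number $N\geqslant M$ of rows, and we answer their question. The infinite matrix is totally nonnegative whenever all zeros satisfy $|\arg(-z)|\leqslant\frac{\pi}{M}\lfloor\frac M2\rfloor$, and no larger angle has this property. For $M=3$ we also find the best angle in each degree $n\geqslant4$.
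\end{abstract}

\maketitle

\section{Introduction}

We study how the total nonnegativity of generalized Hurwitz matrices is related to the zeros of the underlying polynomial. Let
\begin{equation}\label{poly}
p(z)=a_0z^n+a_1z^{n-1}+\dots+a_n,\qquad a_0,\dots,a_n\in\mathbb R,\quad a_0,a_n>0,
\end{equation}
and put $a_\nu=0$ for $\nu<0$ and $\nu>n$. For an integer $M\geqslant2$, the \emph{infinite generalized Hurwitz matrix} of step $M$ is
\[
H^M_\infty(p)=(a_{Mj-i})_{i,j=1}^\infty=
\begin{pmatrix}
a_{M-1}&a_{2M-1}&a_{3M-1}&\dots\\
\vdots&\vdots&\vdots&\\
a_0&a_M&a_{2M}&\dots\\
0&a_{M-1}&a_{2M-1}&\dots\\
\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
Its first $N$ rows vanish beyond the column with index
\begin{equation}\label{K}
K=\left\lfloor\frac{n+N}{M}\right\rfloor .
\end{equation}
We call its upper left $N\times K$ corner the \emph{finite generalized Hurwitz matrix} $\HH^M_N(p)$. Thus $\HH^2_n(p)$ is the classical $n\times n$ Hurwitz matrix. A matrix is \emph{totally nonnegative} if it has no negative minors.

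Asner~\cite{Asner} in 1970 and Kemperman~\cite{Kemperman} in 1982 showed that the finite and the infinite Hurwitz matrix ($M=2$) are totally nonnegative when all zeros of $p$ lie in the closed left half-plane. The converse holds for the infinite matrix~\cite{HT} and fails for the finite one~\cite{Asner}. Adm, Garloff, and Tyaglov~\cite{AGT} determined the extent of this failure. If $\HH^2_n(p)$ is totally nonnegative, then $p$ has no zeros with $|\arg z|<\frac\pi2\cdot\frac{\lceil n/2\rceil}{n-1}$, and this bound is sharp. They also gave a sharp sufficient condition.

For general $M$, the earlier results concern the infinite matrix. Holtz, Khrushchev, and Kushel~\cite{HKK} proved that its total nonnegativity excludes zeros from the sector $|\arg z|<\pi/M$. In the other direction, Goodman and Sun~\cite{GS} proved that $H^M_\infty(p)$ is totally nonnegative if $n\leqslant(M-1)m+1$ and all zeros satisfy $|\arg(-z)|<\pi/(m+1)$. This sector shrinks to a ray as the degree grows. For even $M$ the stability of $p$ is sufficient, but for $M=3$ it is not~\cite{HKK}. The problem of finding a sufficient condition that does not depend on the degree was posed in~\cite[Section~7]{AGT}.

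We solve this problem with the best possible sector, and we extend the two main theorems of~\cite{AGT} to the matrices $\HH^M_N(p)$. In the language of Athanasiadis and Wagner~\cite{AW}, total nonnegativity of $H^M_\infty(p)$ means that the Veronese $M$-sections of $p$ are fully interlacing. This property is known for polynomials with negative zeros, and our result gives the largest sector to which it extends.

Several of our tools come from earlier work. Schoenberg's theorems on multiply positive sequences and the factorization in Lemma~\ref{L.factor} are used as in~\cite{AGT}. The special minors and the criterion based on them are due to Goodman and Sun. Counting zeros in a sector by applying Descartes' rule on its sides goes back to Obreshkoff and Schoenberg; see~\cite{RS}.

The results are stated in Section~\ref{S.main}, and Section~\ref{S.aux} collects auxiliary facts. Section~\ref{S.inf} treats the infinite matrix and Section~\ref{S.fin} the finite ones. Section~\ref{S.three} deals with polynomials of fixed degree for $M=3$. A remaining question is described in Section~\ref{S.concl}.

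\section{Main results}\label{S.main}

Throughout the paper, $M\geqslant2$, the polynomial $p$ is as in~\eqref{poly}, and $K$ is given by~\eqref{K}. We begin with the necessary condition.

\begin{theorem}\label{T.nec}
Let $n,N\geqslant M$ and $l=\lfloor n/M\rfloor$. If $\HH^M_N(p)$ is totally nonnegative, then $p$ has no zeros in the sector
\begin{equation}\label{sector.nec}
|\arg z|<\frac{\pi}{M}\cdot\frac{K-l}{K-1}.
\end{equation}
For all such $M,n,N$, some polynomial of degree $n$ with totally nonnegative $\HH^M_N(p)$ has a zero on the boundary of this sector.
\end{theorem}

The case $M=2$, $N=n$ is~\cite[Theorem~2.1]{AGT}, and letting $N\to\infty$ gives the theorem of~\cite{HKK}. For $N\geqslant n$, the sector~\eqref{sector.nec} always contains $|\arg z|\leqslant\pi/(2M)$.

For the sufficient conditions, put
\[
S(\theta)=\{z\neq0:\ |\arg(-z)|\leqslant\theta\},\qquad
\theta_M=\frac\pi M\left\lfloor\frac M2\right\rfloor=
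\begin{cases}
\dfrac\pi2&\text{for even }M,\\[2mm]
\dfrac\pi2-\dfrac{\pi}{2M}&\text{for odd }M.
\end{cases}
\]

\begin{theorem}\label{T.inf}
If all zeros of $p$ lie in $S(\theta_M)$, then $H^M_\infty(p)$ is totally nonnegative. If they lie in the interior of $S(\theta_M)$, then a minor of $H^M_\infty(p)$ is positive exactly when all its diagonal entries are positive.

For every $\theta>\theta_M$, there is a polynomial $p$ with all zeros in $S(\theta)$ such that $H^M_\infty(p)$ is not totally nonnegative.
\end{theorem}

The new case is that of odd $M$. For comparison, the angle of Goodman and Sun is at most $\pi/3\leqslant\theta_M$ as soon as $n>M$, and it tends to zero as $n\to\infty$.

We say that $p$ has the \emph{rotation property} if $p(z)=q(z)g(z^M)$, where $q$ and $g$ are real polynomials and all zeros of $q$ lie in $S(\theta_M)$. For $M=2$ this is the reflection property of~\cite{AGT}, with multiplicities taken into account.

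\begin{theorem}\label{T.suf}
Let $n\geqslant2M$, $N\geqslant M$, and $\varkappa=\min\{N,K-2\}$. If $p$ has the rotation property and has no zeros in the sector
\begin{equation}\label{sector.suf}
|\arg z|<\frac\pi M\cdot\frac{\varkappa}{\varkappa+1},
\end{equation}
then $\HH^M_N(p)$ is totally nonnegative. For all such $M,n,N$, the angle in~\eqref{sector.suf} cannot be decreased.
\end{theorem}

For $M=2$ and $N=n$ we have $\varkappa=n-2$, which gives the sector of~\cite[Theorem~2.3]{AGT}.

For even $M$, the angle $\theta_M$ is optimal in each degree $n\geqslant2$. For odd $M$, a larger angle may be admissible when the degree is fixed. Our last theorem finds it for $M=3$. The special minors $\Delta_s$ are introduced in Definition~\ref{D.special}.

\begin{theorem}\label{T.three}
Let $M=3$, $n\geqslant4$, $m=\lfloor n/2\rfloor$, and $Q_\theta(z)=(z^2+2z\cos\theta+1)^m$. Let $\vartheta_m$ be the least positive solution $\theta$ of
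\begin{equation}\label{critical}
\Delta_{2m-2}(Q_\theta)\,\Delta_{2m-1}(Q_\theta)=0 .
\end{equation}
Then $H^3_\infty(p)$ is totally nonnegative for every $p$ of degree $n$ with all zeros in $S(\theta)$ if and only if $\theta\leqslant\vartheta_m$. The sequence $\vartheta_m$ is nonincreasing and tends to $\pi/3$.
\end{theorem}

For example, put $t=2\cos\theta$. The two minors in~\eqref{critical} are $t^2+2$ and $4t^2-1$ for $m=2$, and they are $9(t^4+t^2+1)$ and $9t(t^4+4t^2-2)$ for $m=3$. Hence $\vartheta_2=\arccos\frac14\approx75.5^\circ$ and $\vartheta_3=\arccos\bigl(\frac12\sqrt{\sqrt6-2}\,\bigr)\approx70.4^\circ$.

\section{Auxiliary facts: Toeplitz matrices, factorization, and special minors}\label{S.aux}

Besides the Cauchy--Binet formula, we need two standard properties of totally nonnegative matrices; see~\cite{Karlin,Pinkus}.

\begin{theorem}\label{T.basic}
Let $A$ be a finite totally nonnegative matrix.
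\begin{itemize}
\item[1)] For every real vector $y$, the vector $Ay$ has no more sign changes than $y$, zero entries being discarded.
\item[2)] If a leading principal minor of $A$ vanishes, then so do all leading principal minors of higher order.
\end{itemize}
\end{theorem}

For a real polynomial $g(u)=g_0u^d+\dots+g_d$, let $T_k(g)$ be the $k\times(k+d)$ Toeplitz matrix $(g_{j-i})$.

\begin{theorem}[Schoenberg~\cite{Sch1,Sch2}; see also {\cite[Section~5]{AGT}}]\label{T.Sch}
Let $k,d\geqslant1$, $g_0>0$, and $g_d\neq0$.
\begin{itemize}
\item[1)] If $T_k(g)$ is totally nonnegative, then $g$ has no zeros with $|\arg u|<\frac{\pi k}{k+d-1}$.
\item[2)] If $g(u)=\prod_{j=1}^d\bigl(u+e^{\ii\pi(d-2j+1)/(k+d-1)}\bigr)$, then $T_k(g)$ is totally nonnegative and $g$ has a zero with argument $\frac{\pi k}{k+d-1}$.
\item[3)] If all zeros of $g$ lie in $S\bigl(\frac{\pi}{k+1}\bigr)$, then all minors of order at most $k$ of every matrix $T_j(g)$ are nonnegative.
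\end{itemize}
\end{theorem}

The next statement is contained in Edrei's description of doubly infinite totally nonnegative sequences.

\begin{theorem}[Edrei~\cite{Edrei}]\label{T.Edrei}
Let $f(z)=\sum_{\nu\in\mathbb Z}c_\nu z^\nu\not\equiv0$ converge for $0<|z|<\infty$. If $(c_{j-i})_{i,j\in\mathbb Z}$ is totally nonnegative, then all zeros of $f$ in this domain are real and negative.
\end{theorem}

\begin{lemma}\label{L.factor}
If $p(z)=q(z)g(z^M)$ and $\deg g=d$, then $\HH^M_N(q)$ has $K-d$ columns, and
\[
\HH^M_N(p)=\HH^M_N(q)\,T_{K-d}(g).
\]
\end{lemma}

\begin{proof}
The degree of $q$ is $n-Md$. If $b_0,b_1,\dots$ are its coefficients, then $a_{Mj-i}=\sum_t b_{Mt-i}\,g_{j-t}$.
\end{proof}

\begin{definition}\label{D.special}
Write an integer $s\geqslant1$ in the unique form
\begin{equation}\label{srk}
s=(M-1)r-k+1,\qquad r\geqslant1,\quad 1\leqslant k\leqslant M-1.
\end{equation}
The \emph{special minor} $\Delta_s(p)$ is the minor of $H^M_\infty(p)$ with rows $k,\dots,k+r-1$ and columns $1,\dots,r$.
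\end{definition}

The last diagonal entry of this minor is $a_s$, and $\Delta_1=a_1$. For $M=2$ these are the Hurwitz determinants.

\begin{theorem}[Goodman and Sun {\cite[Theorem~2.1]{GS}}]\label{T.GS}
Let $n\geqslant M$ and $\Delta_s(p)>0$ for $s=1,\dots,n$. Then $H^M_\infty(p)$ is totally nonnegative, and a minor of it is positive exactly when all its diagonal entries are positive.
\end{theorem}

Along a continuous family of polynomials, only $M-1$ of these minors have to be controlled.

\begin{lemma}\label{L.cont}
Let $n\geqslant M$, and let $p_t$, $0\leqslant t\leqslant1$, be a continuous family of polynomials of the form~\eqref{poly} with $p_0(z)=(z+1)^n$. Suppose that $\Delta_s(p_t)\neq0$ for all $t$ and all $s$ with $n-M<s<n$. Then $\Delta_s(p_t)>0$ for all $t$ and $s=1,\dots,n$.
\end{lemma}

\begin{proof}
By the dual Jacobi--Trudi formula~\cite[Ch.~I]{Macdonald}, $\Delta_s(p_0)$ is the value at $(1,\dots,1)\in\mathbb R^n$ of the Schur polynomial whose diagram has columns of lengths $s,\,s-(M-1),\dots$. This value is positive for $s\leqslant n$.

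Suppose that there is a first $t$ at which some $\Delta_s(p_t)$ with $s\leqslant n$ vanishes. By Theorem~\ref{T.GS} and continuity, $H^M_\infty(p_t)$ is totally nonnegative. Since $\Delta_n=a_n\Delta_{n-M+1}$, we have $s<n$. The numbers $\Delta_s,\Delta_{s+M-1},\dots$ are successive leading principal minors of the matrix obtained by deleting the first $k-1$ rows. By Theorem~\ref{T.basic}, they all vanish. One of their indices lies strictly between $n-M$ and $n$, a contradiction.
\end{proof}

The proof of the next lemma uses one step of the generalized Euclidean algorithm of~\cite{HKK}. Here $\Delta_s$ is regarded as a function of an arbitrary vector $a=(a_0,\dots,a_n)\in\mathbb R^{n+1}$.

\begin{lemma}\label{L.sign}
Let $s\leqslant n$. If $\Delta_1(a),\dots,\Delta_{s-1}(a)>0$ and $\Delta_s(a)=0$, then $\Delta_s$ takes negative values arbitrarily close to $a$.
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=1$ being clear. For $s>1$ we have $a_1>0$. Put $c=a_0/a_1$ and
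\[
\tilde a_{\nu-1}=a_\nu-ca_{\nu+1}\quad\text{if }M\mid\nu,\qquad
\tilde a_{\nu-1}=a_\nu\quad\text{otherwise}.
\]
The map $a\mapsto(c,\tilde a_0,\dots,\tilde a_{n-1})$ is a homeomorphism from $\{a_1>0\}$ onto $\mathbb R\times\{\tilde a_0>0\}$. In $(a_{Mj-i})$, subtract from every row whose index is divisible by $M$ the preceding row multiplied by $c$. This leaves the special minors unchanged and turns row $i$ into row $i+1$ of $(\tilde a_{Mj-i})$. Hence, for $\nu\geqslant2$, we have $\Delta_\nu(a)=\tilde a_0\Delta_{\nu-1}(\tilde a)$ if $M-1$ divides $\nu-1$, and $\Delta_\nu(a)=\Delta_{\nu-1}(\tilde a)$ otherwise. It remains to apply the induction hypothesis to $\tilde a$.
\end{proof}

\section{Zeros in a sector and total nonnegativity of the infinite matrix}\label{S.inf}

In this section we prove Theorem~\ref{T.inf}. We first translate the vanishing of a special minor into a statement about polynomials with missing terms.

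\subsection{Lacunary polynomials}
A \emph{block} is a finite set of consecutive elements of $\mathbb Z\setminus M\mathbb Z$. For a Laurent polynomial $F\not\equiv0$, let $Z_\theta(F)$ be the number of its zeros, with multiplicities, in $\{z\neq0:|\arg z|<\theta\}$. We write
\[
P(z)=z^np(1/z)=a_0+a_1z+\dots+a_nz^n .
\]

\begin{lemma}\label{L.lac}
Let $n\geqslant M$ and $n-M<s<n$, and let $r,k$ be as in~\eqref{srk}. Then $\Delta_s(p)=0$ if and only if $P(-z)$ divides a nonzero real polynomial whose exponents lie in the block of $n$ elements that begins with $k$.
\end{lemma}

\begin{proof}
The coefficient of $z^{Mj}$ in $P(z)\sum_{i=k}^{k+r-1}y_iz^i$ is $\sum_iy_ia_{Mj-i}$. So $\Delta_s(p)=0$ exactly when some nonzero real multiple of $P$ with exponents in $[k,k+r-1+n]$ lacks the terms $z^M,\dots,z^{rM}$. Since $k+r-1+n=rM+(n-s)$, these are all the multiples of $M$ in the interval, and $n$ integers remain. Now replace $z$ by $-z$.
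\end{proof}

\begin{proposition}\label{P.reduce}
Let $n\geqslant M$ and $0<\theta<\pi/2$. Suppose that $Z_\theta(F)\leqslant n-1$ for every nonzero real $F$ whose exponents lie in a block of $n$ elements. Then $\Delta_1(p),\dots,\Delta_n(p)>0$ for every $p$ of degree $n$ with all zeros in the interior of $S(\theta)$.
\end{proposition}

\begin{proof}
For such $p$, all $n$ zeros of $P(-z)$ satisfy $|\arg z|<\theta$. By Lemma~\ref{L.lac}, $\Delta_s(p)\neq0$ for $n-M<s<n$. We may assume $a_0=1$. Moving the zeros linearly to $-1$ keeps the polynomial real and its zeros inside the sector, so Lemma~\ref{L.cont} applies.
\end{proof}

To estimate $Z_\theta$ for $0<\theta<\pi/2$, consider
\begin{equation}\label{F}
F(z)=\sum_{b=1}^nc_bz^{\ell_b},\qquad c_b\in\mathbb R,
\end{equation}
where $n\geqslant2$ and $\ell_1<\dots<\ell_n$ are integers with $\ell_2-\ell_1\leqslant2$. Call $F$ \emph{generic} if all $c_b\neq0$ and $F$ has no zeros on the ray $\arg z=\theta$. For each $\rho>0$, the equation $F(\rho e^{\ii\theta})=0$ imposes two independent linear conditions on $(c_b)$, so generic $F$ are dense. A small perturbation of $F\not\equiv0$ cannot decrease $Z_\theta(F)$. Therefore upper bounds for $Z_\theta$ need to be proved only for generic $F$. For these, the argument principle and symmetry in the real axis give
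\begin{equation}\label{argpr}
\pi Z_\theta(F)=(\ell_n-\ell_1)\theta-\bigl[\arg F(\rho e^{\ii\theta})\bigr]_{\rho=0}^{\infty},
\end{equation}
where the brackets denote the increment of a continuous branch.

\begin{lemma}\label{L.quadrant}
Let $M$ be odd, and let $\ell_1<\dots<\ell_n$ form a block, $n\geqslant2$. Then $Z_{\theta_M}(F)\leqslant n-1$ for every $F\not\equiv0$ of the form~\eqref{F}.
\end{lemma}

\begin{proof}
Put $\theta=\theta_M$ and $Z=Z_\theta(F)$, and let $F$ be generic with $c_1>0$. If $\ell=Mj+t$ with $1\leqslant t\leqslant M-1$, then
\[
\ell\theta=\frac\pi2\bigl((M-1)j+t\bigr)-\frac{\pi t}{2M}.
\]
As $\ell$ runs through $\mathbb Z\setminus M\mathbb Z$, the number $(M-1)j+t$ runs through consecutive integers. Hence there is an integer $b_0$ such that
\begin{equation}\label{quadrants}
\frac\pi2(b_0+b-1)<\ell_b\theta<\frac\pi2(b_0+b),\qquad b=1,\dots,n .
\end{equation}
In particular, the numbers $\tan\ell_b\theta$ alternate in sign.

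Write $F(\rho e^{\ii\theta})=X(\rho)+\ii Y(\rho)$. The coefficients of $X$ and $Y$ are $c_b\cos\ell_b\theta$ and $c_b\sin\ell_b\theta$. From $b$ to $b+1$, exactly one of these two sequences changes sign. By Descartes' rule, $X$ and $Y$ together have at most $n-1$ positive zeros.

By~\eqref{argpr}, a continuous argument of $X+\ii Y$ runs from $\ell_1\theta$ to $\ell_n\theta-\pi Z$. By~\eqref{quadrants}, it passes through at least $|n-1-2Z|$ multiples of $\pi/2$, and each of them gives a zero of $X$ or $Y$. Thus $|n-1-2Z|\leqslant n-1$, and so $Z\leqslant n-1$.
\end{proof}

\subsection{Proof of Theorem~\ref{T.inf}: sufficiency}
By continuity, it is enough to treat zeros in the interior of $S(\theta_M)$. Then $p$ is stable and has positive coefficients.

If $n<M$, each row of $H^M_\infty(p)$ has at most one nonzero entry, and its column index is nondecreasing from row to row. Every minor is then the product of its diagonal entries. Now let $n\geqslant M$. For even $M$, the matrix $H^M_\infty(p)$ consists of some of the columns of $H^2_\infty(p)$, and the claim follows from the Hurwitz criterion and Theorem~\ref{T.GS} with step $2$; compare~\cite{Kemperman,HKK}. For odd $M$, it follows from Lemma~\ref{L.quadrant}, Proposition~\ref{P.reduce}, and Theorem~\ref{T.GS}. \qed

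\subsection{Proof of Theorem~\ref{T.inf}: sharpness}
For $\pi/2<\theta\leqslant\pi$ and small $\varepsilon>0$, the polynomial $(z^2+2z\cos\theta+1)(z+\varepsilon)^{n-2}$ has $a_1<0$. This settles even $M$.

Let $M$ be odd. We may assume $\theta_M<\theta<\pi/2$, that is,
\begin{equation}\label{gap}
0<\pi-2\theta<\frac\pi M .
\end{equation}
Suppose that $H^M_\infty(p)$ is totally nonnegative for all $p$ with zeros in $S(\theta)$. Then so is $(a_{Mj-i})_{i,j\in\mathbb Z}$, since this matrix is invariant under $(i,j)\mapsto(i+M,j+1)$.

For $\tau>0$, Jacobi's triple product identity reads
\[
\Theta_\tau(z):=\sum_{j\in\mathbb Z}e^{-\tau j^2}z^j
=\prod_{j=1}^\infty(1-e^{-2j\tau})(1+e^{-(2j-1)\tau}z)(1+e^{-(2j-1)\tau}z^{-1}).
\]
Put
\[
f_{\tau,\theta}(z)=\Theta_\tau(e^{\ii\theta}z)\,\Theta_\tau(e^{-\ii\theta}z)=\sum_{\nu\in\mathbb Z}c_\nu(\tau,\theta)z^\nu .
\]
Up to a power of $z$, each partial product of $f_{\tau,\theta}$ is a palindromic polynomial of the form~\eqref{poly} with zeros in $S(\theta)$. A power of $z$ only shifts the rows of the doubly infinite matrix. Passing to the limit, we see that $\bigl(c_{Mj-i}(\tau,\theta)\bigr)_{i,j\in\mathbb Z}$ is totally nonnegative for every $\tau>0$.

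We now compute this matrix. By Poisson's formula,
\[
G_\tau(\alpha):=\sum_{\mu\in\mathbb Z}e^{-\tau\mu^2/2+\ii\mu\alpha}
=\sqrt{\frac{2\pi}\tau}\sum_{j\in\mathbb Z}e^{-(\alpha+2\pi j)^2/(2\tau)}>0 ,
\]
so $\tau\log G_\tau(\alpha)\to-\alpha^2/2$ as $\tau\to0$, for $0\leqslant\alpha\leqslant\pi$. With $\mu=2j-\nu$ we have $j^2+(\nu-j)^2=(\nu^2+\mu^2)/2$. Summing over $\mu\equiv\nu\pmod 2$ gives
\begin{equation}\label{cnu}
c_\nu(\tau,\theta)=\tfrac12G_\tau(\theta)\,e^{-\tau\nu^2/2}\bigl(1+(-1)^\nu R(\tau,\theta)\bigr),
\qquad R(\tau,\theta)=\frac{G_\tau(\pi-\theta)}{G_\tau(\theta)} .
\end{equation}
As $\tau\to0$,
\[
\tau\log R(\tau,\theta)\to-\frac\pi2(\pi-2\theta),\qquad
\tau\log R(M\tau,0)\to-\frac\pi2\cdot\frac\pi M .
\]
By~\eqref{gap}, we can fix $\tau$ with $R(M\tau,0)<R(\tau,\theta)<1=R(M\tau,\pi/2)$. Hence $R(M\tau,\theta')=R(\tau,\theta)$ for some $\theta'\in(0,\pi/2)$.

Since $M$ is odd, $(-1)^{Mj-i}=(-1)^{j-i}$. Moreover,
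\[
(Mj-i)^2=M(j-i)^2+M(M-1)j^2-(M-1)i^2 .
\]
Thus~\eqref{cnu} yields $c_{Mj-i}(\tau,\theta)=\alpha_i\beta_j\,c_{j-i}(M\tau,\theta')$ with positive $\alpha_i$ and $\beta_j$. So the Toeplitz matrix of $f_{M\tau,\theta'}$ is totally nonnegative. But this function has zeros on the rays $|\arg(-z)|=\theta'$, which contradicts Theorem~\ref{T.Edrei}. \qed

\section{Proofs of Theorems~\ref{T.nec} and~\ref{T.suf}}\label{S.fin}

For nonzero complex $v$ and $v'$, let $\angle(v,v')\in[0,\pi]$ be the angle between them. For a finite complex sequence $y$, let $\var y$ be the sum of the angles between consecutive terms after all zero terms have been deleted. By the triangle inequality, deleting further terms cannot increase $\var y$.

\begin{lemma}\label{L.var}
\begin{itemize}
\item[1)] If $A$ is totally nonnegative, then $\var(Ay)\leqslant\var y$.
\item[2)] If $y_0=y_M\neq0$ and $y_1+\dots+y_M=0$, then $\var(y_0,\dots,y_M)\geqslant2\pi$.
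\end{itemize}
\end{lemma}

\begin{proof}
We average over directions, as in Crofton's formula. The set of $\alpha\in[0,\pi)$ for which $\Im(e^{-\ii\alpha}v)$ and $\Im(e^{-\ii\alpha}v')$ have opposite signs has measure $\angle(v,v')$. So $\var y$ is the integral over $[0,\pi)$ of the number of sign changes of $\Im(e^{-\ii\alpha}y)$. Part 1) now follows from Theorem~\ref{T.basic}. In part 2), for almost all $\alpha$ this real sequence takes both signs and has equal nonzero end terms. Hence it has at least two sign changes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.nec}]
Put $k=K-l\geqslant1$. Suppose that $p$ has a zero in~\eqref{sector.nec}. Then $P(x)=0$ for some $x=|x|e^{\ii\varphi}\neq0$ with
\begin{equation}\label{psi}
0\leqslant\psi:=M\varphi<\frac{\pi k}{k+l-1}\leqslant\pi .
\end{equation}
Let $w=x^M$, and let $\sigma_i$ be the sum of the terms $a_\nu x^\nu$ with $\nu\equiv-i\pmod M$. The sequence $\sigma_i$ has period $M$, and its sum over a period is $P(x)=0$. The matrix $\HH^M_N(p)$ maps $(w,w^2,\dots,w^K)$ to the vector with entries
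\[
v_i=\sum_{j=1}^Ka_{Mj-i}w^j=x^i\sigma_i,\qquad i=1,\dots,N .
\]
The matrix stays totally nonnegative if we add the row $(1,0,\dots,0)$ on top and the row $(0,\dots,0,1)$ at the bottom. Hence Lemma~\ref{L.var} gives
\begin{equation}\label{upper}
\var(w,v_1,\dots,v_N,w^K)\leqslant(k+l-1)\psi .
\end{equation}

Let $i_0=M(l+1)-n$, so that $1\leqslant i_0\leqslant M$. We claim that $v_{i_0}\neq0$. The $k$ rows $i_0,i_0+M,\dots,i_0+(k-1)M$ belong to $\HH^M_N(p)$, because the last index equals $MK-n\leqslant N$. Apart from initial zero columns, they form the matrix $T_k(h)$ of a polynomial $h$ with $\deg h\leqslant l$ and $h(0)=a_n$, and $v_{i_0}=w^{l+1}h(1/w)$. The claim is obvious for constant $h$. Otherwise it follows from~\eqref{psi} and part 1) of Theorem~\ref{T.Sch}.

\emph{Case $k\geqslant2$.} By Lemma~\ref{L.var}, $\var(\sigma_{i_0},\dots,\sigma_{i_0+M})\geqslant2\pi$. The factors $x^i$ change this variation by at most $M\varphi=\psi$. So each of the $k-1$ periods between $v_{i_0}$ and $v_{i_0+(k-1)M}=w^{k-1}v_{i_0}$ contributes at least $2\pi-\psi$ to the left side of~\eqref{upper}. The two remaining end pieces contribute at least
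\[
\angle(w,v_{i_0})+\angle(w^{k-1}v_{i_0},w^K)
=\angle(w,v_{i_0})+\angle(v_{i_0},w^{l+1})\geqslant\angle(1,w^l),
\]
and $\angle(1,w^l)\geqslant\min\{l\psi,\,2\pi-l\psi\}$. Therefore
\[
(k-1)(2\pi-\psi)+\min\{l\psi,\,2\pi-l\psi\}\leqslant(k+l-1)\psi .
\]
If the minimum is $l\psi$, this gives $\psi\geqslant\pi$. Otherwise it gives $\pi k\leqslant(k+l-1)\psi$. Both contradict~\eqref{psi}.

\emph{Case $k=1$.} Now $l\psi<\pi$, and the right side of~\eqref{upper} equals $\angle(w,w^K)$. So the directions of the nonzero $v_i$ lie in order on the shorter arc from $w$ to $w^K$. That is, they have nondecreasing arguments $\gamma_i\in[\psi,(l+1)\psi]$. The nonzero numbers among $\sigma_1,\dots,\sigma_M$ have arguments $\gamma_i-i\varphi$, and any two of these differ by at most $\max\{l\psi,(M-1)\varphi\}<\pi$. Hence these numbers, which include $\sigma_{i_0}$, lie in an open half-plane bounded by a line through the origin. Their sum cannot vanish, a contradiction.

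For sharpness, take $g$ from part 2) of Theorem~\ref{T.Sch} with $d=l$, and put $p(z)=(z+1)^{n-Ml}g(z^M)$. By Lemma~\ref{L.factor} and Theorem~\ref{T.inf}, $\HH^M_N(p)$ is a product of totally nonnegative matrices, while $p$ has a zero with argument $\frac\pi M\cdot\frac{k}{k+l-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.suf}]
Write $p(z)=q(z)g(z^M)$ as in the rotation property, with $q$ monic, and let $d=\deg g$. Then $q(0)>0$, so $g_0,g_d>0$. By Theorem~\ref{T.inf}, $\HH^M_N(q)$ is totally nonnegative. By Lemma~\ref{L.factor} and the Cauchy--Binet formula, it suffices to show that the minors of $T_{K-d}(g)$ of order at most $\min\{N,K-d\}$ are nonnegative. This is clear for $d\leqslant1$. For $d\geqslant2$ these orders do not exceed $\varkappa$. Since $g(z^M)$ has no zeros in~\eqref{sector.suf}, all zeros of $g$ lie in $S\bigl(\frac\pi{\varkappa+1}\bigr)$, and part 3) of Theorem~\ref{T.Sch} applies.

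For sharpness, let $m=n-2M$ and $\frac{\pi}{\varkappa+1}<\eta<\frac{2\pi}{\varkappa+1}$, and put
\[
q(z)=(z+\varepsilon)^m,\qquad g(u)=u^2+2u\cos\eta+1,\qquad p(z)=q(z)g(z^M).
\]
The indices $i_j=\max\{j,Mj-m\}$, $j=1,\dots,\varkappa$, increase strictly. They do not exceed $N$, because $\varkappa\leqslant N$ and $M\varkappa-m\leqslant MK-n\leqslant N$. Expand the minor of $\HH^M_N(p)=\HH^M_N(q)T_{K-2}(g)$ with these rows and with columns $2,\dots,\varkappa+1$ by the Cauchy--Binet formula. The term with intermediate indices $t_1<\dots<t_\varkappa$ is a constant multiple of $\varepsilon^{\sum_j(Mt_j-i_j)}$, so the lowest power of $\varepsilon$ occurs only for $t_j=j$.

In that term the minor of $\HH^M_N(q)$ is positive by Theorem~\ref{T.inf}, since $0\leqslant Mj-i_j\leqslant m$. The minor of $T_{K-2}(g)$ is tridiagonal and equals $\sin((\varkappa+1)\eta)/\sin\eta<0$. So $\HH^M_N(p)$ has a negative minor for small $\varepsilon>0$. Yet $p$ has the rotation property and no zeros with $|\arg z|<(\pi-\eta)/M$. This angle tends to the one in~\eqref{sector.suf} as $\eta\to\frac\pi{\varkappa+1}$.
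\end{proof}

\section{Polynomials of fixed degree for the step $M=3$}\label{S.three}

To pass beyond $\theta_M$, we replace Descartes' rule by an estimate based on Sturm sequences.

\begin{lemma}\label{L.HB}
Let $0<\theta<\pi/2$, and let $F\not\equiv0$ be as in~\eqref{F}. Let $E$ be a nonconstant complex polynomial with all zeros in the open upper half-plane, such that $e^{\ii\theta\ell_b}E(\ell_b)$ is real for $b=1,\dots,n$. Then
\[
\pi Z_\theta(F)\leqslant\bigl[\theta x+\arg E(x)\bigr]_{x=\ell_1}^{\ell_n}.
\]
\end{lemma}

\begin{proof}
Let $F$ be generic, and put $E^*(x)=\overline{E(\bar x)}$ and $D=d/dt$. The numbers $y_b=c_be^{\ii\theta\ell_b}/E^*(\ell_b)$ are real and nonzero, and $F(e^{t+\ii\theta})=E^*(D)f(t)$ with $f(t)=\sum_by_be^{\ell_bt}$. By~\eqref{argpr}, it suffices to prove that
\begin{equation}\label{winding}
\bigl[\arg E^*(D)f(t)\bigr]_{t=-\infty}^{\infty}\geqslant\bigl[\arg E^*(x)\bigr]_{x=\ell_1}^{\ell_n}.
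\end{equation}
We prove this for fixed $f$ and any $E^*$ of degree $d\geqslant1$ that has all zeros in the open lower half-plane and for which $E^*(D)f$ has no real zeros.

By the Hermite--Biehler theorem and the Euclidean algorithm (see~\cite{Gantmacher,RS}), $E^*$ is a constant multiple of $U_d+\ii\beta U_{d-1}$, where $\beta>0$ and
\[
U_{-1}=0,\quad U_0=1,\quad U_{j+1}=(x-\alpha_j)U_j-\beta_jU_{j-1},\qquad\alpha_j\in\mathbb R,\ \beta_j>0 .
\]
Both sides of~\eqref{winding} are continuous under small real translations of the zeros of $E^*$. So we may assume $U_j(\ell_1)U_j(\ell_n)\neq0$ for $0\leqslant j\leqslant d$. Put $f_j=U_j(D)f$. Each $f_j$ has finitely many real zeros, and the limits of $f_j/f_{j-1}$ at $-\infty$ and $+\infty$ are the values of $U_j/U_{j-1}$ at $\ell_1$ and $\ell_n$.

Let $\Ind$ denote the Cauchy index, the number of jumps from $-\infty$ to $+\infty$ minus the number of opposite jumps. For a real meromorphic function $\Phi$ with finitely many zeros and poles and with finite nonzero end values, $\Ind\Phi+\Ind(1/\Phi)$ depends only on the signs of the end values. Let $I_j$ be the index of $f_j/f_{j-1}$ on $\mathbb R$, and let $J_j$ be the index of $U_j/U_{j-1}$ on $[\ell_1,\ell_n]$. We have
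\[
\frac{f_{j+1}}{f_j}=\frac{f_j'}{f_j}-\alpha_j-\beta_j\frac{f_{j-1}}{f_j},\qquad
\frac{U_{j+1}}{U_j}=x-\alpha_j-\beta_j\frac{U_{j-1}}{U_j}.
\]
The poles of $f_j'/f_j$ are simple and have positive residues, so adding this function cannot decrease an index. Hence $I_1\geqslant0=J_1$, and for $j\geqslant1$,
\[
I_{j+1}-J_{j+1}\geqslant-\Ind\frac{f_{j-1}}{f_j}+\Ind\frac{U_{j-1}}{U_j}=I_j-J_j .
\]
Thus $I_d\geqslant J_d$. Finally, the cotangents of $\arg(f_d+\ii\beta f_{d-1})$ and $\arg(U_d+\ii\beta U_{d-1})$ have the same end values, and their indices are $I_d$ and $J_d$. So the left side of~\eqref{winding} minus the right side equals $\pi(I_d-J_d)\geqslant0$.
\end{proof}

From now on $M=3$ and $m\geqslant2$. The number $\vartheta_m$ exists and is at most $\pi/2$, since otherwise Lemma~\ref{L.cont} would give $\Delta_1(Q_{\pi/2})>0$. By Theorem~\ref{T.inf}, $\vartheta_m\geqslant\pi/3$. Let
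\[
L=\{\ell_0<\ell_1<\dots<\ell_{2m}\}=\{0,1,3,4,\dots,3m-3,3m-2,3m\}.
\]
Every block of $2m+1$ elements is a translate of $L$ or of $-L$. Every block of $2m$ elements is a translate of $L\setminus\{\ell_0\}$ or of $L\setminus\{\ell_{2m}\}$.

\begin{lemma}\label{L.cert}
We have $\vartheta_m>\pi/3$. For each $\theta\in(\pi/3,\vartheta_m)$, there is a polynomial $E_\theta$ of degree $m$ with all zeros in the open upper half-plane such that all $e^{\ii\theta\ell_b}E_\theta(\ell_b)$ are real and
\begin{equation}\label{increments}
\bigl[\theta x+\arg E_\theta(x)\bigr]_{x=\ell_b}^{\ell_{b+1}}=\pi,\qquad b=0,\dots,2m-1 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a family of lacunary polynomials.} For $0<\theta<\pi$, let $V_\theta$ be the space of real polynomials $F=\sum_{b=0}^{2m}c_bz^{\ell_b}$ with a zero of order at least $m$ at $e^{\ii\theta}$. It is defined by
\begin{equation}\label{moments}
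\sum_{b=0}^{2m}c_b\ell_b^{\,j}e^{-\ii\theta\ell_b}=0,\qquad j=0,\dots,m-1,
\end{equation}
that is, by $2m$ real equations in $2m+1$ unknowns. By Lemma~\ref{L.lac}, equation~\eqref{critical} holds exactly when $V_\theta$ contains a nonzero element with $c_0c_{2m}=0$.

Write $F(z)=A(z^3)+zB(z^3)$ with $\deg A\leqslant m$ and $\deg B\leqslant m-1$. Then
\[
F(\rho e^{\ii\pi/3})=A(-\rho^3)+\rho e^{\ii\pi/3}B(-\rho^3).
\]
For $F\in V_{\pi/3}$, both $A$ and $B$ must vanish to order $m$ at $-1$. So $V_{\pi/3}$ is spanned by $(1+z^3)^m$, and hence $\vartheta_m>\pi/3$. For $\pi/3\leqslant\theta<\vartheta_m$, the space $V_\theta$ is spanned by a single polynomial $F_\theta$ with $c_0=1$ and $c_{2m}\neq0$. By Cramer's rule, it depends analytically on $\theta$.

The derivative of $F_\theta(\rho e^{\ii\theta})$ with respect to $\theta$ also vanishes to order $m$ at $\rho=1$. At $\theta=\pi/3$, its imaginary part is
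\[
\tfrac{\sqrt3}{2}\rho\,\dot B(-\rho^3)-3m\rho^3(1-\rho^3)^{m-1},
\]
where $\dot B$ is the derivative of $B$ with respect to $\theta$. Since $\deg\dot B\leqslant m-1$, we get $\dot B(u)=2\sqrt3\,m(1+u)^{m-1}$. Therefore all coefficients $c_b$ of $F_\theta$ are positive when $\theta$ is slightly greater than $\pi/3$.

\emph{Step 2: the polynomials $E_\theta$.} Let $W(x)=\prod_b(x-\ell_b)$. By Lagrange interpolation,
\[
E(x)=W(x)\sum_{b=0}^{2m}\frac{c_be^{-\ii\theta\ell_b}}{x-\ell_b}
\]
is the polynomial of degree at most $2m$ with $e^{\ii\theta\ell_b}E(\ell_b)=c_bW'(\ell_b)$. Expansion at infinity shows that~\eqref{moments} is equivalent to $\deg E\leqslant m$. So $V_\theta$ is isomorphic to the real vector space of all $E$ of degree at most $m$ for which every $e^{\ii\theta\ell_b}E(\ell_b)$ is real.

For $\pi/3\leqslant\theta<\vartheta_m$, let $E_\theta$ correspond to $F_\theta$. It spans this space. Consequently $\deg E_\theta=m$, since otherwise $xE_\theta$ would belong to the space. Likewise, any real zero $x_0$ of $E_\theta$ lies in $L$, since otherwise $E_\theta/(x-x_0)$ would belong to the space. As $c_0c_{2m}\neq0$, the only possible real zeros are $\ell_1,\dots,\ell_{2m-1}$.

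\emph{Step 3: angles close to $\pi/3$.} The zeros of $E_{\pi/3}$ are $\ell_1,\ell_3,\dots,\ell_{2m-1}$. Let $\theta$ be slightly greater than $\pi/3$. Then $E_\theta$ has one zero near each of these points, and it has no real zeros because all $c_b>0$. The numbers $W'(\ell_b)$ alternate in sign. So the increment of $\arg E_\theta$ on $[\ell_b,\ell_{b+1}]$ is congruent modulo $2\pi$ to $\pi-\theta(\ell_{b+1}-\ell_b)$, a number close to $2\pi/3$ or to $\pi/3$.

Exactly one zero is near this interval. Its contribution to the increment lies in $(-\pi,\pi)$ and has the sign of its imaginary part. The contributions of the other zeros tend to $0$ as $\theta\to\pi/3$. Hence the increment equals $\pi-\theta(\ell_{b+1}-\ell_b)$, and the nearby zero lies in the upper half-plane. This proves the lemma for $\theta$ close to $\pi/3$.

\emph{Step 4: continuation.} As long as $E_\theta$ has no real zeros, its zeros stay in the upper half-plane. The left sides of~\eqref{increments} are then continuous in $\theta$ and are multiples of $\pi$, so they stay equal to $\pi$. Suppose that a real zero first appears at $\theta^*\in(\pi/3,\vartheta_m)$. By Step 2, it is some $\ell_b$ with $0<b<2m$.

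For $\theta<\theta^*$, every zero contributes positively to the increment of $\arg E_\theta$ on $[\ell_{b-1},\ell_{b+1}]$, and the contribution of a zero approaching $\ell_b$ tends to $\pi$. But $\ell_{b+1}-\ell_{b-1}=3$, so by~\eqref{increments} the whole increment is $2\pi-3\theta$. Its limit $2\pi-3\theta^*$ is less than $\pi$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.three}]
Let $\pi/3<\theta<\vartheta_m$. By Lemmas~\ref{L.HB} and~\ref{L.cert}, $Z_\theta(F)\leqslant n-1$ whenever the exponents of a real $F\not\equiv0$ lie among $n$ consecutive elements of $L$. Neither multiplication by a power of $z$ nor the substitution $z\mapsto1/z$ changes $Z_\theta$. So the same bound holds for every block of $n$ elements. By Proposition~\ref{P.reduce} and Theorem~\ref{T.GS}, $H^3_\infty(p)$ is totally nonnegative if the zeros of $p$ lie inside $S(\theta)$. By continuity, this extends to zeros in $S(\vartheta_m)$.

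Conversely, by Lemma~\ref{L.cont} and continuity, the special minors $\Delta_1,\dots,\Delta_{2m}$ of $Q_{\vartheta_m}$ are nonnegative, and at least one of them vanishes. Lemma~\ref{L.sign}, applied to the first vanishing one, gives polynomials of degree $2m$ that are arbitrarily close to $Q_{\vartheta_m}$ and have a negative minor. Their zeros can thus be placed in any given sector $S(\theta)$ with $\theta>\vartheta_m$.

Multiplication by $z+\varepsilon$ replaces $a_\nu$ by $a_\nu+\varepsilon a_{\nu-1}$, so it preserves a negative minor when $\varepsilon>0$ is small. This gives counterexamples in all degrees greater than $2m$. In particular, it covers $n=2m+1$ and shows that $\vartheta_m$ is nonincreasing. By the same remark and the sharpness part of Theorem~\ref{T.inf}, the limit of $\vartheta_m$ is $\pi/3$.
\end{proof}

\section{Conclusion}\label{S.concl}

For every step $M$, we have obtained a sharp necessary and a sharp sufficient sector condition for the total nonnegativity of finite generalized Hurwitz matrices. We have also found the largest sector that guarantees total nonnegativity of the infinite matrix in all degrees, which answers the question raised in~\cite{AGT}.

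For a fixed degree, our results give the best angle when $M$ is even or $M=3$. We have not determined it for odd $M\geqslant5$. Lemma~\ref{L.HB} does not depend on $M$, but Step~4 of Lemma~\ref{L.cert} needs $\theta(\ell_{b+1}-\ell_{b-1})>\pi$, and this fails when a block contains three consecutive integers. It remains open whether the best angle for these $M$ is again determined by the powers of a single quadratic polynomial.

\end{document}
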